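# Sharp bounds and a crossover law for transmission through a randomly amplifying and absorbing chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the decay of the transmittance in a chain with varying imaginary site potentials to that in the ordered chain. For energies $|E|\le\sqrt2$ we prove that no profile of gain and loss, whatever its strength or correlations, has a larger decay rate than the uniform profile of the same mean modulus. The number $\sqrt2$ is sharp. For weak independent disorder we prove a closed formula for the decay rate throughout the crossover from the disorder-dominated to the absorption-dominated regime. It gives the threshold at which imaginary disorder stops slowing the decay.

---

An imaginary term in a local potential is the simplest description of a medium that absorbs or amplifies a wave coherently. When this term varies from site to site it also reflects the wave. Reflection tends to localize the wave, but it also lets the wave put its nodes on the most active sites. The two effects change the transmittance in opposite directions, and we ask which one prevails.

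In an ordered chain, gain and loss of equal size give the same asymptotic decay [1,2]. Sen [3] added imaginary disorder and found numerically that the decay remains exponential. It was slower than in the ordered chain for one disorder width and faster for another. Related work treats layered media [4], reflection statistics [5] and, numerically, transmission channels that avoid absorbing regions [6]. Basiri *et al.* [7] expanded the decay rate formally to second order in the disorder. The closest work is that of Kokkinakis, Makris and Economou [8]. They extended the expansion at fixed complex energy to sixth order and, at second order, to correlated disorder. They also found numerically that the decay length peaks at a finite disorder strength. Such expansions cover neither strong disorder nor the regime of [3], where the mean absorption is comparable to the variance. A rigorous expansion for real disorder with uniform absorption is given in [9]. Here we prove an inequality valid at every disorder strength (Theorem 1), a formula for the regime of [3] (Theorem 2), and the location of the threshold (Theorem 3).

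The amplitudes obey
$$(E-\epsilon_n)c_n=c_{n-1}+c_{n+1},\tag{1}$$
with $\epsilon_n=0$ outside the sample $1\le n\le N$. Write $E=2\cos k$ with $0<k<\pi$, and put $p=\cos k$, $h=\sin k$. In the plane-wave variables $A=c_{n+1}-e^{ik}c_n$, $B=e^{-ik}c_n-c_{n+1}$, one site acts as a free step followed by a kick:
$$\mathsf T(\epsilon)=\begin{pmatrix}1+\alpha&\alpha\\-\alpha&1-\alpha\end{pmatrix}\begin{pmatrix}e^{-ik}&0\\0&e^{ik}\end{pmatrix},\qquad \alpha=\frac{\epsilon}{2ih}.\tag{2}$$
This matrix has determinant one and $\ln\|\mathsf T\|=\operatorname{arsinh}|\alpha|$. With $\Pi_N=\mathsf T(\epsilon_N)\cdots\mathsf T(\epsilon_1)$, the transmittance is $T_N=|(\Pi_N)_{11}|^{-2}$. As in [3], this is the stationary transmittance, and lasing instabilities [10] are not considered. We write $\gamma=\lim N^{-1}\ln\|\Pi_N\|$.

For the ordered chain $\epsilon_n=i\eta$ with $\eta\ge0$, the rate $\gamma_0(\eta)$ follows from $E-i\eta=2\cos(k_s+i\gamma_0)$. Eliminating $k_s$ gives
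$$\eta=2\sinh\gamma_0\,\sqrt{h^2+p^2\tanh^2\gamma_0}.\tag{3}$$
The functions $\sinh\gamma_0$ and $\sinh\gamma_0\tanh\gamma_0$ are nonnegative, increasing and strictly convex, and the right side of (3) is a weighted Euclidean norm of the two. Hence $\gamma_0(\eta)$ is increasing and strictly concave, with $\gamma_0=\eta/(2h)+O(\eta^3)$.

Now let the $\epsilon_n$ be independent, identically distributed (i.i.d.), bounded and not constant. We use the following standard theorem [11]. If the support of a compactly supported law on $SL(2,\mathbb C)$ generates an unbounded group that preserves no finite set of lines, then $\gamma>0$, and $N^{-1}\ln|\langle f,\Pi_Ne\rangle|\to\gamma$ almost surely for any fixed nonzero vectors $e,f$. In the site basis, $\mathsf T(\epsilon)\mathsf T(\epsilon')^{-1}$ and $\mathsf T(\epsilon')^{-1}\mathsf T(\epsilon)$ are nontrivial upper and lower unipotent matrices when $\epsilon\ne\epsilon'$. The hypotheses therefore hold, and
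$$-\frac1{2N}\ln T_N\to\gamma>0\quad\text{almost surely}.\tag{4}$$

Our first result compares an arbitrary imaginary potential with the ordered one.

**Theorem 1.** *Let $\bar v>0$, and suppose that $|E|\le\sqrt2$ or that $\bar v\ge2e|\cot k|$. Let $C+\lambda x$ be the tangent to $\gamma_0(x)$ at $x=\bar v$, and let $\epsilon_n=iv_n$ with $v_n$ real.*

*(i) For every $N$ and all $v_1,\dots,v_N$,*
$$\ln\|\Pi_N\|\le (N+5)C+\lambda\sum_{n=1}^N|v_n|.\tag{5}$$
*In particular, if $N^{-1}\sum|v_n|=\bar v$, then*
$$T_N\ge e^{-2(N+5)\gamma_0(\bar v)}.\tag{6}$$

*(ii) Every stationary ergodic sequence with $\mathbb E|v_n|=\bar v$ has $\gamma\le\gamma_0(\bar v)$. The inequality is strict for i.i.d. sequences with nonconstant $|v_n|$.*

*By contrast, if $\sqrt2<|E|<2$ and $\bar v^2<2(E^2-2)$, the transmittance of the profile $2\bar v,0,2\bar v,0,\dots$ decays strictly faster than that of the uniform profile $\bar v$.*

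For a purely absorbing or purely amplifying chain, $\bar v$ is the modulus of the mean potential. Thus for $|E|\le\sqrt2$, independent disorder of any size strictly slows the decay as long as the potential keeps one sign.

The proof corrects $\ln\|(A,B)\|$ by a bounded function of the direction of $(A,B)$, as is done with sub-actions in ergodic optimization [12]. The growth is then bounded by a sum of two-site terms, and a rearrangement reduces that sum to period two.

Concavity gives $\gamma_0(x)\le C+\lambda x$, $0<C<\gamma_0(\bar v)$ and $0<\lambda<1/(2h)$. At $E=0$ we have $\ln\|\mathsf T(iv)\|=\gamma_0(|v|)$, so (5) is immediate. By the symmetry $c_n\to(-1)^n\bar c_n$ we may assume $p>0$.

**Lemma 1.** *For $x,v_1,v_2\ge0$,*
$$\tfrac12\operatorname{arsinh}(x/h)\le C+\lambda x,\qquad \ln\varrho(v_1,v_2)\le2C+\lambda(v_1+v_2),$$
*where $\varrho$ is the spectral radius of $\mathsf T(iv_2)\mathsf T(iv_1)$.*

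*Proof.* By (3), $x/h\le\sinh2\gamma_0(x)$ whenever $\cosh\gamma_0(x)\ge\cot k$. This proves the first inequality for such $x$, and hence for all $x$ if $E\le\sqrt2$.

Otherwise it remains to treat $x<x_1$, where $\cosh\gamma_0(x_1)=\cot k$. Equation (3) gives $\gamma_0(\bar v)\ge\ln\bar v$. It also gives $d\ln\eta/d\gamma_0\ge1$, so $\lambda\bar v\le1$. Therefore
$$\tfrac12\operatorname{arsinh}(x/h)\le\gamma_0(x_1)\le\ln(2\cot k)\le\ln\bar v-1\le C.$$

For the second inequality put $x=(v_1+v_2)/2$. The trace $\tau$ of the product satisfies
$$\tau=E^2-2-v_1v_2-2iEx,\qquad 2(\varrho+\varrho^{-1})=|\tau-2|+|\tau+2|.\tag{7}$$
The last expression is convex in $v_1v_2\in[0,x^2]$, so it is largest at an endpoint. At the endpoints, $\ln\varrho(x,x)=2\gamma_0(x)$ and $\ln\varrho(2x,0)\le\ln\|\mathsf T(2ix)\|=\operatorname{arsinh}(x/h)$. ∎

We describe the direction of $(A,B)$ by
$$y=a+ib=i(c_{n+1}/c_n-p),\qquad \|(A,B)\|^2=2|c_n|^2(|y|^2+h^2).$$
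A kick fixes $c_n$ and sends $y$ to $y+v$. A free step preserves the norm and sends $y$ to $y'=a'+ib'=ip+1/(y+ip)$. The free step commutes with $a\to-a$, so we replace $a$ by $|a|$ throughout. A kick then keeps $b$ fixed and changes $a$ by at most $|v|$. By continuity it suffices to treat the dense set of initial vectors and profiles for which $y$ stays finite and $a$ never vanishes.

With $\beta=p+b$ and $\beta'=p-b'$, the free step reads
$$a'=\frac a{a^2+\beta^2},\qquad\beta'=\frac\beta{a^2+\beta^2}.\tag{8}$$
Define
$$S=\sqrt{b^2+h^2},\qquad M=\frac{a^2+S^2}{2a},\qquad M_*=\frac1{2\lambda},\qquad\mu=(M_*-M)_+ ,$$
where $x_+=\max(x,0)$. By (8), $M(y')=M(y)$. The set where $\mu>0$ is the disc $\mathcal D$ given by $(a-M_*)^2+b^2<M_*^2-h^2$. Its closure lies in $a>0$. Put
$$\Psi(a,b)=\lambda\int_S^a\mu(x,b)\frac{dx}x=\lambda\int_0^{\ln(a/S)}(M_*-S\cosh t)_+\,dt .$$
This function is $C^1$ and even in $b$. It is independent of $a$ for small and for large $a$, uniformly in $b$, so it extends to $a=0$ and $a=\infty$. Its derivatives are
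$$\Psi_a=\frac{\lambda\mu}a,\qquad\Psi_b=-\frac{\lambda b}{S^2}(\mu+\nu),\qquad \nu=S\int_0^{\ln(a/S)}\mathbf 1_{\{S\cosh t<M_*\}}\cosh t\,dt.\tag{9}$$
Note that $\nu$ vanishes or has the sign of $a-S$. The first form of $\Psi$ also gives
$$\Psi_b(a_2,b)-\Psi_b(a_1,b)=-\lambda b\int_{a_1}^{a_2}\mathbf 1_{\mathcal D}(x,b)\frac{dx}{x^2}.\tag{10}$$
By Lemma 1,
$$|\Psi|\le m:=\Psi(\infty,0)=\max_{t\ge0}\,(t/2-\lambda h\sinh t)\le C.\tag{11}$$

The correcting function is $U=\Psi+\chi(M)$, where $\chi(M)=\lambda\int_h^M(M_*-x)_+\,dx/x$. Since $M(x,0)\le x$ for $x\ge h$, we have $0\le\chi\le m$. Using $M_a=1-M/a$ we find
$$U_a=\Big(\frac1{2M}-\lambda\Big)_+,\qquad\text{whereas during a kick}\quad\partial_a\ln\|(A,B)\|=\frac1{2M}.\tag{12}$$
These derivatives differ by at most $\lambda$. So a kick increases $\ln\|(A,B)\|-U$ by at most $\lambda|v|$. Let $y_n$ be the direction after the $n$th kick. Summing over the sites, and using $-m\le U\le2m$ and the invariance of $M$, we obtain
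$$\ln\frac{\|(A,B)_N\|}{\|(A,B)_0\|}\le\lambda\sum_{n=1}^N|v_n|+3m+\sum_{n=1}^{N-1}\big[\Psi(y_n)-\Psi(y_n')\big].\tag{13}$$

We next express the last summand through the heights $b,b'$. For $b>-p$, equation (8) maps the points $y$ bijectively onto the pairs $(b,b')$ with $\beta'>0$ and $\beta\beta'<1$. Call these pairs *admissible*. For them,
$$a^2=\frac\beta{\beta'}-\beta^2,\qquad a'^2=\frac{\beta'}\beta-\beta'^2,\qquad\frac a{a'}=\frac\beta{\beta'}.\tag{14}$$
For the other pairs with $b>-p$ we use the limiting values: $(a,a')=(\infty,0)$ if $\beta'\le0$, and $(a,a')=(0,0)$ if $\beta\beta'\ge1$. Then
$$F(b,b')=\Psi(a,b)-\Psi(a',b')$$
is $C^1$ on $b>-p$, because $\Psi$ does not depend on its first argument near these limits. By (9) and (14),
$$F_b=\frac{\lambda\mu}\beta+\Psi_b(a,b),\qquad F_{b'}=\frac{\lambda\mu}{\beta'}-\Psi_b(a',b').\tag{15}$$
Here $\mu=\mu(y)=\mu(y')$. For inadmissible pairs we set $\mu=0$ and omit the terms containing it.

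**Lemma 2.** *For every $y$ with $a>0$, $\ \Psi(y)-\Psi(y')\le F(b_+,b'_+)$.*

*Proof.* If $b\le-p$, then $b'\ge p$, and $F(0,b')=m-\Psi(0,b')$ is an upper bound. So let $b>-p$. There is nothing to prove if $b,b'\ge0$, which leaves three cases.

Suppose $b,b'\le0$. Then $a\le a'$ by (14). Along a level circle of $M$ we have $b\,db=(M-a)\,da$, so (9) gives
$$\frac{d\Psi}{da}=\frac\lambda{S^2}\big[\mu M+(a-M)\nu\big]\ge0,$$
because $a-M$ has the sign of $a-S$. Thus $\Psi(y)-\Psi(y')\le0=F(0,0)$.

Suppose $b<0\le b'$. Raise $b$ to zero at fixed $b'$; the pair stays admissible. Consider $H=\Psi(a,b)_+-\Psi(a',b')\ge F$. Where $a\ge S$, we have $H=F$, and $F_b\ge0$ by (9) and (15). Where $a\le S$, we have $H=-\Psi(a',b')$, which is nondecreasing because $a'$ decreases. So $H$ is nondecreasing. At $b=0$, (14) gives $a\ge h=S$, so $H=F(0,b')$.

Suppose $b'<0\le b$. Raise $b'$ to zero at fixed $b$; again the pair stays admissible. Consider $H=\Psi(a,b)+(-\Psi(a',b'))_+\ge F$. Where $a'\ge S'$, we have $H=\Psi(a,b)$, and $a$ increases. Where $a'\le S'$, we have $H=F$ and
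$$F_{b'}=\frac\lambda{S'^2}\Big[\mu\,\frac{1-p\beta'}{\beta'}+b'\nu'\Big]\ge0,$$
since $p\beta'\le\beta\beta'<1$ and $\nu'\le0$. At $b'=0$, (14) gives $a'\le h$, so $H=F(b,0)$. ∎

**Lemma 3.** *On the quadrant $b,b'\ge0$, $F_b$ is nonincreasing in $b'$.*

*Proof.* At fixed $b$, expression (15) for $F_b$ depends on $b'$ only through $a$, which is nondecreasing in $b'$. As a function of $a$ it is continuous, and it is constant on each side of $\mathcal D$. Inside $\mathcal D$ its derivative is, by (10) and (14),
$$-\lambda\Big[\frac{a^2-S^2}{2a^2\beta}+\frac b{a^2}\Big]=-\frac{\lambda(a^2+\beta^2-1)}{2a^2\beta}=-\frac{\lambda(b+b')}{2a^2\beta\beta'}\le0.\qquad∎$$

**Lemma 4.** *For $b_1,b_2\ge0$, $\ P(b_1,b_2):=F(b_1,b_2)+F(b_2,b_1)\le2C$.*

*Proof.* Denote the values $(a,a',\mu)$ by $(a_1^+,a_2^-,\mu_{12})$ for the pair $(b_1,b_2)$, and by $(a_2^+,a_1^-,\mu_{21})$ for the pair $(b_2,b_1)$. Then
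$$P=\sum_{j=1,2}\big[\Psi(a_j^+,b_j)-\Psi(a_j^-,b_j)\big].$$
Put $J_j=\int_{a_j^-}^{a_j^+}\mathbf 1_{\mathcal D}(x,b_j)\,x^{-2}dx$. By (10) and (15),
$$\frac1\lambda\frac{\partial P}{\partial b_1}=\frac{\mu_{12}}{p+b_1}+\frac{\mu_{21}}{p-b_1}-b_1J_1,\tag{16}$$
and likewise with the indices exchanged. The derivative in $b_j$ vanishes once $b_j$ exceeds the radius of $\mathcal D$, so $P$ attains its maximum. At a maximum both derivatives vanish. This is true also on the boundary, because (16) is nonnegative at $b_1=0$. We examine such a point.

*Both weights $\mu_{12},\mu_{21}$ vanish.* Then $b_jJ_j=0$ for each $j$. The point is not $(0,0)$, where $\mu=M_*-h>0$. So some $J_j$ is zero, and the corresponding term of $P$ is zero. Hence $P\le2m\le2C$.

In the remaining cases the vanishing of the derivatives forces $b_j>0$ and $J_j>0$. Hence $a_j^+>a_j^-$ for both $j$.

*Both weights are positive.* The kicks $v_j=a_j^+-a_j^->0$ produce a closed orbit of period two. Its two segments lie in the convex set $\mathcal D$. The $\chi$ terms cancel around the orbit, so (12) gives $P=\ln|\Lambda|-\lambda(v_1+v_2)$, where $\Lambda$ is an eigenvalue of $\mathsf T(iv_2)\mathsf T(iv_1)$. Lemma 1 gives $P\le2C$.

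*Exactly one weight is positive.* We show that this is impossible. Say $\mu=\mu_{12}>0=\mu_{21}$, and write $b,b',a,a'$ for $b_1,b_2,a_1^+,a_2^-$. Let $l$ be the left end of the chord of $\mathcal D$ at height $b$, and $r$ the right end of the chord at height $b'$. Then $a_1^-\le l$ and $a_2^+\ge r$, so $J_1=1/l-1/a$ and $J_2=1/a'-1/r$. Since $M=M_*$ at the ends of a chord,
$$2\mu=(S^2-al)J_1=(a'r-S'^2)J_2 .$$
On the other hand, (16) gives $\mu=b\beta J_1=b'\beta'J_2$. Comparing the two,
$$al=1-\beta^2,\qquad a'r=1-\beta'^2.\tag{17}$$
In particular $0<\beta'<\beta<1$. From (14) and (17),
$$J_1=\frac{\beta-\beta'}{a\beta'(1-\beta^2)},\qquad J_2=\frac{\beta-\beta'}{a'\beta(1-\beta'^2)}.$$
As $a\beta'=a'\beta$, it follows that $b\beta/(1-\beta^2)=b'\beta'/(1-\beta'^2)$. Thus $b<b'<p$. Since also $a_2^+>0$, the pair $(b',b)$ is admissible, and
$$\frac{a_2^+}{a_1^-}=\frac{p+b'}{p-b}<\frac{p+b}{p-b'}=\frac\beta{\beta'}.$$
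But (17) gives $a_2^+/a_1^-\ge r/l>a/a'=\beta/\beta'$, a contradiction. ∎

*Proof of Theorem 1.* Put $d_n=(\operatorname{Im}y_n)_+$ for $n\le N$, and $d_{N+1}=d_1$. Kicks preserve heights and $|F|\le2m$. So by Lemma 2 the last sum in (13) is at most $2m+\sum_{n=1}^NF(d_n,d_{n+1})$.

Lemma 3 implies
$$F(b_1,b_1')+F(b_2,b_2')\le F(b_1,b_2')+F(b_2,b_1')\qquad(0\le b_1\le b_2,\ \ 0\le b_1'\le b_2').$$
Successive exchanges, as in Lorentz's rearrangement inequality [13], therefore put the second arguments in the order opposite to the first without lowering the sum. With $d_{(1)}\le\dots\le d_{(N)}$ the sorted values, Lemma 4 gives
$$\sum_{n=1}^NF(d_n,d_{n+1})\le\frac12\sum_{j=1}^NP(d_{(j)},d_{(N+1-j)})\le NC .$$
Together with (11) and (13) this proves (5). The bound (6) follows from $T_N\ge\|\Pi_N\|^{-2}$, and the ergodic theorem gives $\gamma\le\gamma_0(\bar v)$.

For strictness, assign to each block of sites the number $R=\ln\|\Pi\|-\sum(C+\lambda|v_n|)$. It is subadditive under concatenation, and $R\le5C$ by (5). Choose $v_0$ in the support with $|v_0|\ne\bar v$. By strict concavity, $R\to-\infty$ on long constant blocks $v_0$. So for some $\ell$, a random block of length $\ell$ has $R\le-5C-1$ with probability $\delta>0$. Cut the chain into blocks of length $\ell$, and suppose that $j$ of them have this property. The rest of the chain forms at most $j+1$ stretches, so the whole chain has $R\le5C-j$. Hence $\gamma\le\gamma_0(\bar v)-\delta/\ell$.

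Finally, let $\bar v^2<2(E^2-2)$. The traces (7) for $(2\bar v,0)$ and $(\bar v,\bar v)$ have the same nonzero imaginary part, and the first has the larger $|\operatorname{Re}\tau|$. So $\varrho(2\bar v,0)>\varrho(\bar v,\bar v)$. Both off-diagonal entries of $\mathsf T(0)\mathsf T(2i\bar v)$ are nonzero, so the $(1,1)$ entry of its powers grows at the full rate. ∎

When gain and loss are mixed, as in the examples of [3], $\mathbb E|v_n|$ exceeds $|\mathbb Ev_n|$. Comparison with the ordered chain of the same mean then requires the value of $\gamma$. We obtain it for weak disorder, allowing a random real part that may be correlated with the imaginary part on the same site.

**Theorem 2.** *Fix $0<|E|<2$ and $K>0$. Let $\epsilon_n=i(\eta+\sigma\xi_n)$, where $\eta$ is real and the $\xi_n$ are bounded complex i.i.d. variables with mean zero and $\operatorname{Re}\xi_n\not\equiv0$. Put*
$$g=\frac\eta{2h},\qquad s_1^2=\frac{\operatorname{Var}\operatorname{Im}\epsilon_n}{4h^2},\qquad s_2^2=\frac{\operatorname{Var}\operatorname{Re}\epsilon_n}{4h^2},$$
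$$D(u)=s_1^2(3-2u^2)+s_2^2u^2,\qquad I=\int_{-1}^1\frac{du}{D(u)} .$$
*Then as $\sigma\to0$, uniformly for $|\eta|\le K\sigma^2$,*
$$\gamma=g\coth(gI)+\tfrac12(s_2^2-s_1^2)+O(\sigma^3).\tag{18}$$
*At $g=0$ the first term means $1/I$.*

Replacing $g\coth(gI)$ by $|g|$ gives the second-order formula of [7,8] near the real axis. The additional term $2|g|/(e^{2|g|I}-1)$, with $I\propto\sigma^{-2}$, is invisible to a power series in $\sigma$ at fixed $\eta$. A hyperbolic cotangent law was found earlier for a different model, the Zakharov–Shabat operator with white noise [14]. Our proof combines the phase averaging of Pastur and Figotin [15] with an averaged diffusion operator, in the spirit of [16].

*Proof.* Just before a kick, let
$$\mathcal N=|A|^2+|B|^2,\qquad u=\frac{|A|^2-|B|^2}{\mathcal N},\qquad w=X+iY=\frac{2\bar AB}{\mathcal N},$$
so that $|w|^2=1-u^2$. Write $\alpha=\alpha_1+i\alpha_2$, $L=\alpha_1u-\alpha_2Y$ and $Q=\alpha_1(1+X)-uL$. By (2), the values after the kick satisfy
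$$\mathcal N'/\mathcal N=1+2L+2|\alpha|^2(1+X),\qquad u'\mathcal N'/\mathcal N=u+2\alpha_1(1+X).$$
A free step fixes $\mathcal N$ and $u$, and multiplies $w$ by $e^{2ik}$. For smooth $f$, one site therefore changes $\frac12\ln\mathcal N+f(u)$ by
$$L+|\alpha|^2(1+X)-L^2+\big[2Q-4QL-2u|\alpha|^2(1+X)\big]f'+2Q^2f''+O(\sigma^3).$$

We average over $\alpha$, which is independent of $(u,w)$, using $\mathbb E\alpha=g$ and $\mathbb E\alpha_j^2=s_j^2+O(\sigma^4)$. We then substitute $X^2,Y^2=\frac12(1-u^2\pm\operatorname{Re}w^2)$ and $XY=\frac12\operatorname{Im}w^2$. Up to $O(\sigma^4)$, the parts independent of the phase of $w$ are
$$\overline{L^2}=s_1^2u^2+\tfrac12s_2^2(1-u^2),\qquad\overline{QL}=(s_1^2-\tfrac12s_2^2)\,u(1-u^2),\qquad2\overline{Q^2}=(1-u^2)D .$$
The covariance of $\alpha_1$ and $\alpha_2$ multiplies only $Y$ and $XY$. With $\phi=(1-u^2)f'$, the mean increment becomes
$$D\phi'+2g\phi+gu+\tfrac12D+\tfrac12(s_2^2-s_1^2)+\sigma^2\operatorname{Re}\big[f_1(u)w+f_2(u)w^2\big]+O(\sigma^3).\tag{19}$$
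Here $f_1,f_2$ are polynomials in $u,f',f''$ with bounded coefficients.

Choose $\phi=(\psi-u)/2$, where
$$\psi(u)=\frac{\cosh(gI)-e^{-2g\zeta(u)}}{\sinh(gI)},\qquad\zeta(u)=\int_0^u\frac{dx}{D(x)},$$
and $\psi=2\zeta/I$ if $g=0$. Since $\psi(\pm1)=\pm1$, the function $f'=\phi/(1-u^2)$ is smooth on $[-1,1]$. It depends on $\eta$ and $\sigma$ only through $\eta/\sigma^2$, and smoothly so. Its derivatives are therefore uniformly bounded. Moreover $\frac12D\psi'+g\psi=g\coth(gI)$, so the first four terms of (19) add up to this constant.

It remains to control $z_n=f_j(u_n)w_n^j$ for $j=1,2$. We have $z_{n+1}=e^{2ijk}z_n+O(\sigma)$, and $e^{2ijk}\ne1$ because $0<|E|<2$. Summation gives $N^{-1}\sum z_n=O(\sigma+N^{-1})$. Now sum (19) over the sites, take expectations and divide by $N$. Since $f$ is bounded and $(2N)^{-1}\mathbb E\ln\mathcal N\to\gamma$ by the theorem quoted before (4), we obtain (18). ∎

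For purely imaginary disorder of variance $\sigma^2$, formula (18) reads
$$\gamma=\frac{\sigma^2}{4h^2}\Big[x\coth(\kappa x)-\frac12\Big]+O(\sigma^3),\qquad x=\frac{2h|\eta|}{\sigma^2},\qquad\kappa=\sqrt{\tfrac23}\,\ln(\sqrt2+\sqrt3)\approx0.936.\tag{20}$$
The next theorem settles the comparison with the ordered chain for all $\eta$, including those outside the range of Theorem 2.

**Theorem 3.** *Fix $0<|E|<2$, and let the $\xi_n$ above be real with variance one. Let $x_*\approx0.730$ be the positive root of $e^{2\kappa x}=1+4x$, and put $\eta_c=x_*\sigma^2/(2h)$. There are $\sigma_0,K_0>0$ such that, for $0<\sigma<\sigma_0$ and every real $\eta$,*
$$\gamma>\gamma_0(|\eta|)\ \text{ if }\ |\eta|<\eta_c-K_0\sigma^3,\qquad\gamma<\gamma_0(|\eta|)\ \text{ if }\ |\eta|>\eta_c+K_0\sigma^3 .$$

*Proof.* In any range $|\eta|\le K\sigma^2$, equations (3) and (20) give
$$\gamma-\gamma_0=\frac{\sigma^2}{4h^2}\Big[\frac{2x}{e^{2\kappa x}-1}-\frac12\Big]+O(\sigma^3).$$
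The bracket has strictly negative derivative and vanishes at $x_*$. This proves the claim in that range. By complex conjugation, it remains to show that $\gamma<\gamma_0$ for $\eta\ge K\sigma^2$, for one sufficiently large $K$.

Replace $k$ by $q=k_s+i\gamma_0$ in the definition of $A$ and $B$. Then (2) holds with $q$ in place of $k$ and with $\alpha=\sigma\xi/(2\sin q)$. Let $s^2=\mathbb E|\alpha|^2$. From $4\sin^2q=4h^2+\eta^2+4ip\eta$ and $4h\eta\le4h^2+\eta^2$ we get
$$s\le\frac\sigma{2h},\qquad\operatorname{Re}\mathbb E\alpha^2\ge hs^2 .$$

Let $\Phi=\frac14\ln(|A|^4+|B|^4)$ and $\theta=|B|e^{-\Phi}\in[0,1]$. The diagonal step does not increase $\theta$, and it changes $\Phi$ by
$$\gamma_0+\tfrac14\ln\big[1-(1-e^{-8\gamma_0})\theta^4\big].$$
The change under a kick is a smooth function of small $\alpha$ and of the normalized vector. Its linear term has mean zero. Its quadratic term equals $-\frac12\operatorname{Re}\alpha^2$ at $B=0$, and in general differs from this by $O(|\alpha|^2\theta)$. So, with $K_1$ independent of $\eta$ and $\sigma$, the conditional mean change of $\Phi$ per site is at most
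$$\gamma_0-\tfrac12hs^2+K_1s^2(\theta+s)-\tfrac14(1-e^{-8\gamma_0})\theta^4 .$$

Put $\theta_0=h/(8K_1)$, and take $\sigma$ so small that $s\le\theta_0$. If $\theta\le\theta_0$, the third term is at most $hs^2/4$. If $\theta>\theta_0$, the fourth term outweighs the third for $K$ large and $\sigma$ small, because $\gamma_0\ge\gamma_0(K\sigma^2)\sim K\sigma^2/(2h)$. Summing over the sites gives $\gamma\le\gamma_0-hs^2/4$. ∎

For the uniform distribution of width $W_i$ used in [3], $\sigma^2=W_i^2/12$. The threshold is then
$$W_c\approx5.7\sqrt{|\eta|\sin k}.$$
At fixed $x>0$, the ratio $\gamma/\gamma_0$ tends to $\coth(\kappa x)-1/(2x)$ as $\sigma\to0$. This function has a single minimum, where $\sinh(\kappa x)/(\kappa x)=\sqrt{2/\kappa}$, that is at $x\approx1.67$. Its value there is about $0.79$. So in this limit the decay length has a peak of the kind seen in [8], at $W_i\approx3.8\sqrt{|\eta|\sin k}$, where it is about $1.26$ times the ordered value.

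The energy is not stated in [3], but the ordered decay length of 100 at $\eta=0.01$ implies $\sin k\approx1$. The leading term of (20) with $h=1$ gives the following decay lengths $1/(2\gamma)$.

| $\eta$ | $W_i$ | Eq. (20) | Reported in [3] |
|---|---|---|---|
| 0 | 0.3 | 469 | 440 |
| 0.01 | 0.3 | 121 | 120 |
| 0 | 0.7 | 86 | 85 |
| 0.01 | 0.7 | 76 | 80 |

The threshold $W_c\approx0.57$ lies between the two widths, which accounts for the opposite trends reported there. The comparison is only indicative, because Theorems 2 and 3 exclude the exact band centre. There $e^{4ik}=1$ and the phase averaging fails, as in the Kappus–Wegner anomaly [17].

In conclusion, for $|E|\le\sqrt2$ the uniform chain has the largest decay rate among all imaginary potentials of a given mean modulus, and this energy range cannot be enlarged within the band. For weak independent disorder at any fixed $0<|E|<2$, the rate in the crossover regime is given by (18), and imaginary disorder slows the decay precisely when $|\eta|$ exceeds $\eta_c$, up to an error of order $\sigma^3$. We have not determined whether independent disorder of one sign slows the decay at every strength when $\sqrt2<|E|<2$.

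**References**

[1] A. K. Sen, Mod. Phys. Lett. B **10**, 125 (1996).

[2] J. C. J. Paasschens, T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[3] A. K. Sen, *Electronic transport in a randomly amplifying and absorbing chain*, arXiv preprint (November 1998).

[4] A. A. Asatryan, N. A. Nicorovici, P. A. Robinson, C. M. de Sterke and R. C. McPhedran, Phys. Rev. B **54**, 3916 (1996).

[5] S. A. Ramakrishna, E. K. Das, G. V. Vijayagovindan and N. Kumar, Phys. Rev. B **62**, 256 (2000).

[6] S. F. Liew and H. Cao, Opt. Express **23**, 11043 (2015).

[7] A. Basiri, Y. Bromberg, A. Yamilov, H. Cao and T. Kottos, arXiv:1403.2120.

[8] E. T. Kokkinakis, K. G. Makris and E. N. Economou, arXiv:2612.08563.

[9] F. Dorsch and H. Schulz-Baldes, arXiv:2008.02174.

[10] X. Jiang, Q. Li and C. M. Soukoulis, Phys. Rev. B **59**, R9007 (1999).

[11] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); Y. Guivarc'h and A. Raugi, Z. Wahrsch. Verw. Gebiete **69**, 187 (1985). For complex matrices see Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016).

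[12] O. Jenkinson, Ergodic Theory Dynam. Systems **39**, 2593 (2019).

[13] G. G. Lorentz, Amer. Math. Monthly **60**, 176 (1953).

[14] P. Kazakopoulos and A. L. Moustakas, arXiv:0706.3129.

[15] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[16] H. Schulz-Baldes, arXiv:math-ph/0607026.

[17] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981).
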